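\documentclass[a4paper, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\gldim}{gldim}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
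\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Nn}{\mathbb{N}}
\newcommand{\Vecs}{\mathsf{Vec}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\pp}{\mathfrak{p}}
\numberwithin{equation}{section}

\title{Realizing middle-exact multipersistence modules using functor calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hem proved that three properties of a pointwise finite-dimensional module over $[0,\infty]^2$ coincide: being middle-exact, being the sum of a degree 1 and a codegree 1 functor, and being the homology of a homotopy degree 1 functor. We determine exactly how far this extends over products of $n$ total orders. For pointwise finite-dimensional modules, it holds when $n \le 4$ and fails when $n \ge 5$. Without any finiteness hypothesis, every middle-exact module is the homology of a homotopy degree 1 functor if and only if the indexing poset has a countable coinitial subset and global dimension at most 4. For $\Z^n$, $\Q^n$ and $\R^n$ this means $n \le 4$, $n \le 3$ and $n \le 2$, respectively. We also decide when the direct sum decomposition survives, and we solve the realization problem over all finite distributive lattices.
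\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

Multiparameter persistent homology produces functors $F \colon P \to \Vecs_\Fb$, where $P$ is a product of total orders. There is no hope of classifying such \emph{multipersistence modules} in general, so one looks for local conditions that force some structure. The best known is \emph{middle exactness}, which asks that
\begin{equation*}
    F(x \wedge y) \to F(x) \oplus F(y) \to F(x \vee y)
\end{equation*}
be exact for all $x, y \in P$. It is the part of a Mayer--Vietoris sequence that is visible in a single homological degree, and it holds in interlevel set persistence \cite{CdSM}.

In two parameters, a pointwise finite-dimensional (p.f.d.) middle-exact module is a direct sum of block modules, by work of Cochoy and Oudot \cite{CO} and of Botnan and Crawley-Boevey \cite{BCB}. Lebovici, Lerch and Oudot \cite{LLO} extended this to $n$ parameters under a stronger hypothesis, namely an exactness condition on cubes of every dimension $k \ge 2$. They call the condition above \emph{2-middle exactness}, and they show that it does not suffice for block decomposability once $n \ge 3$.

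Middle exactness is also tied to functor calculus, a connection explored by Lerch \cite{Lerch} and by Hem \cite{Hem}. In Hem's poset calculus \cite{HemCocalculus}, a module is \emph{degree 1} if it sends all the squares $(x \wedge y, x, y, x \vee y)$ to pullbacks, and \emph{codegree 1} if it sends them to pushouts. A functor to chain complexes is \emph{homotopy degree 1} if it sends them to homotopy pullbacks. Consider the following properties of a module $F$.
\begin{description}
    \item[(i)] $F$ is middle-exact.
    \item[(ii)] $F$ is \emph{degree-split}: $F \cong F' \oplus F''$ with $F'$ degree 1 and $F''$ codegree 1.
    \item[(iii)] $F$ is \emph{realizable}: $F \cong H_0 X$ for some homotopy degree 1 functor $X \colon P \to \Ch_\Fb$.
\end{description}
Each of (ii) and (iii) implies (i). The main theorem of \cite[Section 6]{Hem} says that all three are equivalent when $P = [0,\infty]^2$ and $F$ is p.f.d. The same paper proves (i) $\Rightarrow$ (ii) for arbitrary modules over $\Nn^2$. In more parameters, it gives a decomposition theorem over finite products of finite total orders, under the hypothesis of \cite{LLO} on cubes of all dimensions. The sequel \cite{HemCross} relates poset calculus to projective dimension. Related realization theorems, which produce derived sheaves from Mayer--Vietoris data subject to finiteness conditions, appear in \cite{BGO, BF}.

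\subsection{Main contributions}

We ask what remains of Hem's theorem when the number of parameters, the total orders and the dimensions of the vector spaces are all arbitrary. By an \emph{$n$-parameter grid} we mean a product $P = S_1 \times \dots \times S_n$ of $n \ge 2$ total orders, each with at least two elements. The $S_i$ need not be finite or bounded.

For p.f.d. modules, the answer depends only on $n$.

\begin{theorem*}[\autoref{thm:pfd}]
    Let $P$ be an $n$-parameter grid. A p.f.d. $P$-module is degree-split if and only if it is realizable. If $n \le 4$, every p.f.d. middle-exact $P$-module has both properties. If $n \ge 5$, some p.f.d. middle-exact $P$-module has neither.
\end{theorem*}

No condition on cubes of dimension greater than 2 is imposed. The counterexample lives on $\{0,1\}^5$, exists over every field, and has pointwise dimension at most 4.

For arbitrary modules, the number of parameters is replaced by the global dimension $\gldim P$ of the category $\Fun(P, \Vecs_\Fb)$. We call $P$ \emph{countably coinitial} if it has a countable subset $Z$ such that each element of $P$ lies above an element of $Z$.

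\begin{theorem*}[\autoref{thm:realization}]
    Let $P$ be a grid. Every middle-exact $P$-module is realizable if and only if $P$ is countably coinitial and $\gldim P \le 4$.
\end{theorem*}

\begin{corollary*}[\autoref{cor:thresholds}]
    Every middle-exact module over $\Z^n$ is realizable if and only if $n \le 4$. Over $\Q^n$ the condition is $n \le 3$. Over $\R^n$ and over $[0,\infty]^n$ it is $n \le 2$.
\end{corollary*}

In particular, the equivalence of (i) and (iii) in Hem's theorem holds without the p.f.d. hypothesis. The equivalence with (ii) does not. A \emph{double descent} in a total order is a strictly decreasing sequence $a_1 > a_2 > \dots > b_1 > b_2 > \cdots$ of length $\omega + \omega$.

\begin{theorem*}[\autoref{thm:splitting} and \autoref{cor:splitting}]
    Let $P = S_1 \times \dots \times S_n$ be a grid. Every realizable $P$-module is degree-split if and only if no $S_i$ contains a double descent. Every middle-exact $P$-module is degree-split if and only if, in addition, $\gldim P \le 4$.
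\end{theorem*}

These results rest on an obstruction class $\theta(F) \in \Ext^3(Q,K)$, where $Q$ and $K$ are modules built from $F$. Over a countably coinitial grid with any number of parameters, a middle-exact module $F$ is realizable if and only if $\theta(F) = 0$ (\autoref{thm:obstruction}). The vanishing of $\theta(F)$ can be tested in a group $\Ext^5(Q,R)$, which explains the number 4. The module $K$ is the one split off in \cite{Hem}. The use of a class in $\Ext^3$ is in the spirit of the realizability obstruction of Benson, Krause and Schwede \cite{BKS}.

Finally, poset calculus is defined over any distributive lattice, and the same threshold appears there.

\begin{theorem*}[\autoref{thm:lattice}]
    Let $P$ be a finite distributive lattice. Every middle-exact $P$-module is realizable if and only if $P$ has no sublattice isomorphic to $\{0,1\}^5$.
\end{theorem*}

For infinite distributive lattices other than grids our answer is partial. It covers p.f.d. modules, completely over finite fields and only up to multiplicity over infinite ones (\autoref{cor:lattice}).

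\subsection{Notation}

We fix a field $\Fb$. A \emph{$P$-module} is a functor $P \to \Vecs_\Fb$, and a vector space is identified with the corresponding constant module. For $v \in M(x)$ and $y \ge x$, the image of $v$ in $M(y)$ is written $v|_y$. A module is \emph{monomorphic} if all its structure maps are injective, and \emph{epimorphic} if they are all surjective. The pointwise dual $M^*$ is a $P^{\op}$-module.

For a convex subset $I \subseteq P$, the module $\Fb_I$ is $\Fb$ on $I$ and $0$ elsewhere, with identity maps inside $I$. We put $x^\uparrow = \{y : y \ge x\}$. Direct sums of modules $\Fb_{x^\uparrow}$ are called \emph{free}. Projective dimension is denoted by $\pd$.

Functors $P \to \Ch_\Fb$ are the same as complexes of $P$-modules. We index them cohomologically, so that $H^j = H_{-j}$. Yoneda products are written as compositions in the derived category, and we ignore their signs.

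\section{Preliminaries}

In this section, we express the notions of poset calculus that we need in terms of $\Ext$ groups, and we collect some standard homological facts.

\subsection{Exactness conditions on squares}

Let $P$ be a distributive lattice. For a pair $\sigma = (x,y)$ of its elements, define $\kappa_\sigma$ by the free resolution
\begin{equation*}
    0 \to \Fb_{(x \vee y)^\uparrow} \to \Fb_{x^\uparrow} \oplus \Fb_{y^\uparrow} \to \Fb_{(x \wedge y)^\uparrow} \to \kappa_\sigma \to 0.
\end{equation*}
For a module or a complex of modules $X$, put $h^j_\sigma X = \Ext^j(\kappa_\sigma, X)$. This is the $j$th cohomology of the total complex of
\begin{equation*}
    X(x \wedge y) \to X(x) \oplus X(y) \to X(x \vee y),
\end{equation*}
with the three terms in degrees $0$, $1$ and $2$. We write $h^j X = 0$ if $h^j_\sigma X = 0$ for all $\sigma$.

\begin{definition}
    A module $F$ is \emph{middle-exact} if $h^1 F = 0$. A middle-exact module is \emph{degree 1} if $h^0 F = 0$, \emph{codegree 1} if $h^2 F = 0$, and \emph{bidegree 1} if both hold. A complex $X$ is \emph{homotopy degree 1} if $h^j X = 0$ for all $j$.
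\end{definition}

These agree with the definitions in \cite{Hem}. We use the following immediate properties freely.
\begin{itemize}
    \item The four classes of modules are closed under extensions, sums and products. Kernels of maps between degree 1 modules are degree 1, and cokernels of maps between codegree 1 modules are codegree 1. Duality exchanges degree 1 and codegree 1.
    \item Monomorphic modules have $h^0 = 0$, and epimorphic modules have $h^2 = 0$. If $J$ is up-closed and closed under meets, then $\Fb_J$ is degree 1. In particular, projective modules are degree 1.
    \item Every module over a total order is bidegree 1, and every complex of bidegree 1 modules is homotopy degree 1.
    \item Realizable modules are middle-exact, by the Mayer--Vietoris sequence.
    \item All of our notions are preserved by pullback along lattice homomorphisms. Hence, if $P'$ is a lattice retract of $P$, a counterexample on $P'$ to an implication among (i), (ii) and (iii) pulls back to a counterexample on $P$.
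\end{itemize}

\subsection{Homological dimension}

We refer to \cite{Mitchell} for homological algebra in functor categories. Let $P$ be a lattice or, in (H1)--(H3), any poset.
\begin{enumerate}[label=(H\arabic*)]
    \item \emph{Baer's criterion and Auslander's formula.} Injectivity can be tested by $\Ext^1$ from the cyclic modules $\Fb_{z^\uparrow}/\Fb_J$, where $J \subseteq z^\uparrow$ is up-closed. Moreover, $\gldim P$ is the supremum of their projective dimensions.
    \item If $V \subseteq P$ is up-closed, extension by zero is an exact left adjoint of restriction to $V$. So for $M$ supported on $V$, both $\Ext^j(M,-)$ and $\pd M$ can be computed over $V$.
    \item The union of an increasing sequence of modules $M_m$ is the cokernel of the usual telescope monomorphism $\bigoplus M_m \to \bigoplus M_m$. Its projective dimension is therefore at most $1 + \sup \pd M_m$.
    \item If an up-closed set $J$ is generated by a set $Z$, then $\Fb_J$ has the \emph{Taylor resolution}, whose $j$th term is the sum of the $\Fb_{(\bigvee T)^\uparrow}$ over the subsets $T \subseteq Z$ of size $j+1$.
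\end{enumerate}

For a grid $P$, let $\pi_i \colon P \to S_i$ denote the projection. The pullback $\pi_i^* A$ of any $S_i$-module $A$ is bidegree 1.

\begin{lemma}\label{lem:dimension}
    \leavevmode
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item If each element of a finite lattice $P$ is covered by at most $w$ elements, then $\gldim P \le w$.
        \item Over an $n$-parameter grid, every module has flat dimension at most $n$. If $J$ is up-closed, then $\pd \Fb_J \le n-1$ when $J$ is finitely generated, and $\pd \Fb_J \le n$ when $J$ is countably generated.
        \item Over a grid, $\pi_i^* A$ has flat dimension at most 1, and it is flat if $A$ is monomorphic.
    \end{enumerate}
\end{lemma}

\begin{proof}
    (a) The simple module at $x$ is $\Fb_{x^\uparrow}/\Fb_J$, where $J$ is generated by the covers of $x$. By (H4) it has projective dimension at most $w$. Every module has a finite filtration with semisimple quotients.

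    (b) A finitely presented module is a left Kan extension from a product $P_0$ of finite subsets of the $S_i$. Left Kan extension from $P_0$ preserves projectives. It is exact because $\{y \in P_0 : y \le x\}$ is empty or has a greatest element. By (a), finitely presented modules have $\pd \le n$, and the bound on flat dimension follows by taking filtered colimits. A finitely generated $J$ lies in some $z^\uparrow$, and $\Fb_{z^\uparrow}/\Fb_J$ is finitely presented, so $\pd \Fb_J \le n-1$. The countable case follows from (H3).

    (c) A monomorphic $S_i$-module is a directed union of free modules, and $\pi_i^* \Fb_{s^\uparrow}$ is the directed union of the $\Fb_{x^\uparrow}$ with $x_i = s$. This gives flatness. Any $A$ is the quotient of a free module by a monomorphic submodule.
\end{proof}

\section{Degree 1 presentations}

In this section, $P$ is any distributive lattice. We give a criterion for realizability that involves only modules. The first lemma is a form of Godement's construction from sheaf theory.

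\begin{lemma}\label{lem:embedding}
    If $h^0 M = 0$, then $M$ embeds in an injective bidegree 1 module. If $D$ is degree 1, there is an exact sequence $0 \to D \to I^0 \to I^1$ with $I^0$ and $I^1$ injective and bidegree 1.
\end{lemma}

\begin{proof}
    Let $\pp$ be a prime ideal of $P$, or $P$ itself. The module $\Fb_\pp$ is pulled back along a lattice homomorphism $P \to \{0,1\}$, so it is bidegree 1. It is injective, since $\Hom(M, \Fb_\pp) = (\colim_\pp M)^*$ and $\pp$ is directed (see \cite[Lemma 2.1]{BCB}).

    Let $0 \ne v \in M(z)$, and put $\Phi = \{x \in P : v|_{x \vee z} = 0\}$. This set is up-closed and does not contain $z$. It is closed under meets, by distributivity and because $h^0 M = 0$. By the prime ideal theorem \cite{DP}, some $\pp$ as above contains $z$ and misses $\Phi$. Then $v$ is nonzero in $\colim_\pp M$, so some map $M \to \Fb_\pp$ does not kill $v$. The product of these maps over all $v$ is the required embedding.

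    For the second claim, embed $D$ in $I^0$ and note that $h^0_\sigma(I^0/D) \cong h^1_\sigma D = 0$.
\end{proof}

\begin{definition}
    A \emph{degree 1 presentation} of a module $F$ is an exact sequence
    \begin{equation*}
        0 \to R \to B \to D \to F \to 0
    \end{equation*}
    in which $B$ is bidegree 1 and $D$ is degree 1.
\end{definition}

\begin{proposition}\label{prop:presentation}
    A module with a degree 1 presentation is realizable. Degree 1 modules and p.f.d. codegree 1 modules have degree 1 presentations.
\end{proposition}

\begin{proof}
    Write $D = \ker(I^0 \to I^1)$ as in \autoref{lem:embedding}. Then $B \to I^0 \to I^1$, placed in degrees $-1, 0, 1$, is a complex of bidegree 1 modules with $H^0 \cong F$. If $F$ is degree 1, take $B = 0$. If $F$ is p.f.d. and codegree 1, apply \autoref{lem:embedding} to $F^*$ and dualize. This exhibits $F \cong F^{**}$ as the cokernel of a map between bidegree 1 modules.
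\end{proof}

\begin{lemma}\label{lem:extension}
    Let $0 \to G \to F \to E \to 0$ be exact, with class $e \in \Ext^1(E,G)$. Assume that $F$ is middle-exact and $h^0 E = 0$. Let $0 \to R \to B \to D \to G \to 0$ be a degree 1 presentation, with class $\eta \in \Ext^2(G,R)$. If $\eta e = 0$ in $\Ext^3(E,R)$, then $F$ has a degree 1 presentation.
\end{lemma}

\begin{proof}
    Embed $B$ in an injective bidegree 1 module $I$, and replace $B \to D$ by its pushout $I \to D'$. The quotient $I/B$ is bidegree 1, and $D'$ is an extension of $I/B$ by $D$, so $D'$ is degree 1. The class $\eta$ is unchanged. We may thus assume that $B$ is injective.

    Let $M$ be the image of $B \to D$. The obstruction to lifting $e$ to $\Ext^1(E,D)$ lies in $\Ext^2(E,M)$. Since $B$ is injective, this group is isomorphic to $\Ext^3(E,R)$, and the obstruction corresponds to $\eta e = 0$. Hence there is an extension $0 \to D \to D^+ \to E \to 0$ mapping onto the given one, and $F \cong D^+/M = \coker(B \to D^+)$.

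    It remains to see that $D^+$ is degree 1. Clearly $h^0 D^+ = 0$. The connecting map $h^1_\sigma E \to h^2_\sigma G$ is injective because $h^1_\sigma F = 0$. It factors through the connecting map $h^1_\sigma E \to h^2_\sigma D$, which is therefore injective too. As $h^1_\sigma D = 0$, we get $h^1_\sigma D^+ = 0$.
\end{proof}

\section{The obstruction class}

In this section, $P = S_1 \times \dots \times S_n$ is a grid. We attach a class $\theta(F)$ to each middle-exact module $F$ and show that it detects realizability. We write $x[i \leftarrow s]$ for the point obtained from $x$ by changing its $i$th coordinate to $s$.

\subsection{Construction}

For a module $M$, put
\begin{equation*}
    M_i(s) = \underset{x \,:\, x_i = s}{\colim}\, M(x), \qquad M_\infty = \colim_P M.
\end{equation*}
These colimits are directed, so both functors are exact. The functor $M \mapsto M_i$ is left adjoint to $\pi_i^*$. Define a complex in degrees $0,1,2$ by
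\begin{equation*}
    \Delta M = \Big( M \longrightarrow \bigoplus_{i=1}^n \pi_i^* M_i \longrightarrow M_\infty^{\,n-1} \Big),
\end{equation*}
where the second map is $(v_i) \mapsto (v_i - v_n)_{i<n}$. When $P$ has a greatest element, the kernel of that map is the degree 1 approximation $T^1 M$ of \cite{HemCocalculus}. We extend $\Delta$ to complexes by totalization. It then induces a triangulated endofunctor of the derived category.

\begin{lemma}\label{lem:Delta}
    Let $X$ be a complex and $j$ an integer. If $h^j X = 0$, then $H^j \Delta X = 0$.
\end{lemma}

\begin{proof}
    Fix $x \le t$ in $P$ and put $t^i = t[i \leftarrow x_i]$. Since $t^i \vee t^l = t$ for $i \ne l$, the complex
    \begin{equation*}
        C_t = \Big( \Fb_{t^\uparrow}^{\,n-1} \to \bigoplus_i \Fb_{(t^i)^\uparrow} \to \Fb_{x^\uparrow} \Big)
    \end{equation*}
    is a free resolution of its cokernel $N$. We have $\Delta X(x) = \colim_{t \ge x} \Hom(C_t, X)$, so it is enough to show that $\Ext^j(N,X) = 0$.

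    Put $u^l = t^1 \wedge \dots \wedge t^l$, and let $N_l$ be the quotient of $\Fb_{(u^l)^\uparrow}$ by the sum of the $\Fb_{(t^i)^\uparrow}$ with $i \le l$. Then $N_1 = 0$ and $N_n = N$. Since $u^{l-1} \vee t^l = t$, comparing supports gives exact sequences
    \begin{equation*}
        0 \to N_{l-1} \to N_l \to \kappa_{(u^{l-1},\, t^l)} \to 0.
    \end{equation*}
    Thus $N$ is an iterated extension of modules $\kappa_\sigma$, and the claim follows.
\end{proof}

Write $K(M) = H^0 \Delta M$. An element $v \in M(x)$ lies in $K(M)$ exactly when, for each $i$, there is a $y \ge x$ with $y_i = x_i$ and $v|_y = 0$. The functor $K(-)$ is left exact, and it vanishes on degree 1 modules by \autoref{lem:Delta}.

Now let $F$ be middle-exact. Put $K = K(F)$ and $Q = H^2 \Delta F$, and write $\Delta F = (F \to B^0 \to B^1)$. By \autoref{lem:Delta}, the sequence
\begin{equation}\label{eq:theta}
    0 \to K \to F \to B^0 \to B^1 \to Q \to 0
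\end{equation}
is exact.

\begin{definition}
    The \emph{obstruction class} $\theta(F) \in \Ext^3(Q,K)$ is the class of \eqref{eq:theta}. We let $e(F) \in \Ext^1(F/K, K)$ denote the class of $0 \to K \to F \to F/K \to 0$.
\end{definition}

Thus $\theta(F) = e(F)\,\xi$, where $\xi \in \Ext^2(Q, F/K)$ is the class of $0 \to F/K \to B^0 \to B^1 \to Q \to 0$.

\begin{lemma}\label{lem:K}
    If $F$ is middle-exact, then $F/K$ is degree 1, and $K$ is epimorphic and codegree 1.
\end{lemma}

\begin{proof}
    The module $F/K$ is the kernel of $B^0 \to B^1$, so it is degree 1. From $h^0(F/K) = 0$ and $h^1 F = 0$ we get $h^1 K = 0$. It remains to show that $K(w) \to K(x)$ is onto when $w \le x$ differ only in one coordinate $i$.

    Let $v \in K(x)$. Choose $y \ge x$ with $y_i = x_i$ and $v|_y = 0$, and put $y' = y[i \leftarrow w_i]$. Then $x \wedge y' = w$ and $x \vee y' = y$. By middle exactness, there is a $v' \in F(w)$ with $v'|_x = v$ and $v'|_{y'} = 0$. The point $y'$ shows that $v'$ satisfies the $i$th condition for lying in $K$. The other conditions are inherited from $v$, because $w_l = x_l$ for $l \ne i$.
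\end{proof}

\begin{proposition}\label{prop:necessary}
    If $F$ is realizable, then $\theta(F) = 0$.
\end{proposition}

\begin{proof}
    Let $F = H^0 X$ with $X$ homotopy degree 1. By \autoref{lem:Delta}, $\Delta X \simeq 0$. So for every integer $a$,
    \begin{equation*}
        \Delta \tau^{\le a} X \simeq (\Delta \tau^{\ge a+1} X)[-1].
    \end{equation*}
    The left side has cohomology in degrees $\le a+2$, and the right side in degrees $\ge a+2$. Hence $\Delta \tau^{\le a} X$ is concentrated in degree $a+2$.

    Apply $\Delta$ to the triangle $\tau^{\le -1} X \to \tau^{\le 0} X \to F$. The first term becomes concentrated in degree 1, so $\Delta \tau^{\le 0} X \to \Delta F$ is an isomorphism on $H^2$. This gives a map $Q[-2] \to \Delta F$ that splits the truncation triangle $K \to \Delta F \to Q[-2] \to K[1]$. The last map of that triangle is $\theta(F)$.
\end{proof}

\subsection{Orthogonal modules}

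\begin{definition}
    A module $R$ is \emph{orthogonal} if $\Ext^j(\pi_i^* A, R) = 0$ for all $i$, all $j \ge 0$ and all $S_i$-modules $A$.
\end{definition}

\begin{lemma}\label{lem:orthogonal}
    Let $R$ be orthogonal.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item If $B$ is bidegree 1, then $\Ext^j(B,R) = 0$ for all $j$.
        \item If $F$ is middle-exact and $\eta \in \Ext^2(K,R)$, then $\eta\, e(F) = 0$ if and only if $\eta\, \theta(F) = 0$.
        \item If $P$ has a least element, then every module that vanishes on the union $\Sigma$ of the coordinate axes through that element is orthogonal.
    \end{enumerate}
\end{lemma}

\begin{proof}
    By \autoref{lem:Delta}, $\Delta B$ is a short exact sequence. Its last two terms are sums of modules $\pi_i^* A$, which proves (a). By (a), composition with $\xi$ is an isomorphism $\Ext^3(F/K, R) \to \Ext^5(Q,R)$, which proves (b). In (c), $\pi_i^*$ is an exact left adjoint of restriction to the $i$th axis, which is also exact. So $\Ext^j(\pi_i^* A, M)$ depends only on the restriction of $M$ to that axis.
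\end{proof}

The next lemma is easy when $P$ has a least element. In general we replace the least element by a completion argument.

\begin{lemma}\label{lem:completion}
    Let $P$ be countably coinitial, and let $K$ be epimorphic and codegree 1. There are a vector space $W$, submodules $U_i$ of the constant $S_i$-modules $W$, and a degree 1 presentation
    \begin{equation}\label{eq:presentK}
        0 \to R \to \bigoplus_i \pi_i^* U_i \to W \to K \to 0
    \end{equation}
    with $R$ orthogonal. Moreover, $\Ext^j(\pi_i^* A, K) \cong \Ext^j_{S_i}(A, W/U_i)$ for all $i$, $j$ and $A$.
\end{lemma}

\begin{proof}
    Choose a coinitial sequence $z^1 \ge z^2 \ge \cdots$ and put $W = \lim_m K(z^m)$. Each map $W \to K(x)$ is surjective. Call its kernel $U(x)$, and put $W_m = U(z^m)$. With the $W_m$ as a basis of neighbourhoods of $0$, the space $W$ is complete and Hausdorff, and each $U(x)$ is closed. Since $K$ sends squares to pushouts, $U(x \vee y) = U(x) + U(y)$. Define closed subspaces
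    \begin{equation*}
        U_i(s) = \bigcap_m U(z^m[i \leftarrow s]).
    \end{equation*}
    They increase with $s$, and $U_i(x_i) \subseteq U(x)$.

    We claim that $U(x) = \sum_i U_i(x_i)$. Take $m$ with $z^m \le x$, and put $x^{i,l} = z^l[i \leftarrow x_i]$. For $l \ge m$ we have $x^{i,l} = x^{i,l+1} \vee z^l$, so $U(x^{i,l}) = U(x^{i,l+1}) + W_l$. We can therefore move any element of $U(x^{i,m})$ into $U_i(x_i)$ by subtracting a convergent series $\sum_{l \ge m} w_l$ with $w_l \in W_l$. As $x = \bigvee_i x^{i,m}$, this shows that
    \begin{equation*}
        U(x) = \sum_i U_i(x_i) + W_m \qquad \text{whenever } z^m \le x.
    \end{equation*}
    In particular, $W_l = \sum_i U_i(z^l_i) + W_{l+1}$ for every $l$. Using this repeatedly, we write any element of $W_m$ as $\sum_i \sum_{l \ge m} u_{i,l}$ with $u_{i,l} \in U_i(z^l_i) \subseteq W_l \cap U_i(x_i)$. The inner series converge in $U_i(x_i)$. Hence $W_m \subseteq \sum_i U_i(x_i)$, which proves the claim. So \eqref{eq:presentK} is exact when $R$ is defined as the kernel of the summation map.

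    Fix $i$, and let $M$ be either $R$ or $\pi_l^* U_l$ with $l \ne i$. We show that $\Ext^j(\pi_i^* A, M) = 0$ for all $j$ and $A$. By dimension shifting and induction on $j$, we may assume that $A = \Fb_{s^\uparrow}$. Then $\pi_i^* A$ is the union of the $\Fb_{(y^m)^\uparrow}$, where $y^m = z^m[i \leftarrow s]$. By (H3), the $\Ext$ groups in question are the kernel and cokernel of
    \begin{equation}\label{eq:telescope}
        \prod_m M(y^m) \to \prod_m M(y^m), \qquad (v_m) \mapsto (v_m - v_{m+1}).
    \end{equation}
    For $l \ne i$, the space $U_l(y^m_l)$ is closed in $W_m$. An element of $R(y^m)$ has all its components other than the $i$th in $W_m$, and its components sum to zero. So $R(y^m)$ is a closed subspace of $W_m^{\,n}$. In both cases, $(w_m) \mapsto (\sum_{r \ge m} w_r)$ is a well-defined inverse of \eqref{eq:telescope}.

    Thus $R$ is orthogonal. Furthermore, the exact sequence
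    \begin{equation*}
        0 \to R \to \bigoplus_{l \ne i} \pi_l^* U_l \to \pi_i^*(W/U_i) \to K \to 0
    \end{equation*}
    gives $\Ext^j(\pi_i^* A, K) \cong \Ext^j(\pi_i^* A, \pi_i^*(W/U_i))$. By adjunction, and because $(\pi_i^* A)_i = A$, this is $\Ext^j_{S_i}(A, W/U_i)$.
\end{proof}

\subsection{Characterization of realizable modules}

\begin{theorem}\label{thm:obstruction}
    Let $P$ be a countably coinitial grid and $F$ a middle-exact $P$-module. The following are equivalent.
    \begin{enumerate}[label=\textup{(\arabic*)}]
        \item $F$ is realizable.
        \item $\theta(F) = 0$.
        \item $\eta\,\theta(F) = 0$ in $\Ext^5(Q,R)$, where $\eta$ is the class of \eqref{eq:presentK} for $K = K(F)$.
        \item $F$ has a degree 1 presentation.
    \end{enumerate}
    In particular, they all hold if $\gldim P \le 4$.
\end{theorem}

\begin{proof}
    By \autoref{lem:K}, \autoref{lem:completion} applies to $K$. \autoref{prop:necessary} gives (1) $\Rightarrow$ (2), and (2) $\Rightarrow$ (3) is trivial. If (3) holds, then $\eta\, e(F) = 0$ by \autoref{lem:orthogonal}(b), and \autoref{lem:extension} with $G = K$ gives (4). Finally, (4) $\Rightarrow$ (1) is \autoref{prop:presentation}.
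\end{proof}

The following construction produces modules that are not realizable.

\begin{proposition}\label{prop:nonrealizable}
    Let $P$ be a grid, let $D$ and $R$ be degree 1, and assume that $R$ is orthogonal. Let $0 \to R \to I^0 \to I^1 \to G \to 0$ be exact, with $I^0$ and $I^1$ injective and bidegree 1. Then $\Ext^1(D,G) \cong \Ext^3(D,R)$, and the middle term of any nonsplit extension $0 \to G \to F \to D \to 0$ is middle-exact but not realizable.
\end{proposition}

\begin{proof}
    The isomorphism is composition with the class $\eta \in \Ext^2(G,R)$ of the first sequence. The module $G$ is codegree 1, so $F$ is middle-exact. Since $K(D) = 0$, we have $K := K(F) = K(G)$. By \autoref{lem:K}, $G/K$ is degree 1, and it is also a cokernel of a map of codegree 1 modules. So it is bidegree 1. By \autoref{lem:orthogonal}(a), the restriction $\Ext^2(G,R) \to \Ext^2(K,R)$ is bijective.

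    Suppose that $F$ is realizable. By \autoref{prop:necessary} and \autoref{lem:orthogonal}(b), $\eta|_K \, e(F) = 0$. Hence $\eta|_K$ extends to a class in $\Ext^2(F,R)$, and the restriction of this class to $G$ must be $\eta$. Therefore $\eta$ composes to zero with the class of the extension in $\Ext^1(D,G)$. So the extension splits, a contradiction.
\end{proof}

\section{Pointwise finite-dimensional modules}

In this section, we show that Hem's theorem holds for p.f.d. modules in up to four parameters, and no further. We begin with the counterexample.

\begin{example}\label{ex:cube}
    Let $P = \{0,1\}^5$, viewed as the lattice of subsets of $\{1, \dots, 5\}$. The simple module at $\emptyset$ has the Koszul resolution $C_j = \bigoplus_{|T| = j} \Fb_{T^\uparrow}$. Put
    \begin{equation*}
        D = \ker(C_1 \to C_0) \cong \coker(C_3 \to C_2), \qquad R = C_5.
    \end{equation*}
    Both are degree 1. The module $R$ is supported at the top vertex, so it is orthogonal by \autoref{lem:orthogonal}(c), and $\Ext^3(D,R) \cong \Fb$. Define $G$ by the exact sequence
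    \begin{equation*}
        0 \to R \to \Fb_P \to \bigoplus_{i=1}^5 \Fb_{\{T \,:\, i \notin T\}} \to G \to 0,
    \end{equation*}
    whose two middle terms are injective and bidegree 1. By \autoref{prop:nonrealizable}, there is a nonsplit extension $F$ of $D$ by $G$, and it is middle-exact but not realizable. For $|T| = 0, \dots, 5$, the dimension of $F(T)$ is $4,3,3,3,3,4$.

    We can write $F$ down. As $G(T) = 0$ for $|T| = 4$, the line $\Ext^1(D,G)$ is a quotient of $\bigoplus_{|T| = 3} G(T)$. The symmetric group permutes these ten lines transitively, so each of them maps onto $\Ext^1(D,G)$. Thus we may take $F$ to be generated by $g_1, \dots, g_5$ in degree $\emptyset$ and by $d_{ij}$ in degree $\{i,j\}$ for $i<j$. The relations are $\sum g_i = 0$ in degree $\emptyset$, $g_i = 0$ in degree $\{i\}$, and, in degree $\{i<j<l\}$,
    \begin{equation*}
        d_{ij} + d_{jl} - d_{il} =
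        \begin{cases}
            g_4, & \{i,j,l\} = \{1,2,3\}, \\
            0, & \text{otherwise.}
        \end{cases}
    \end{equation*}
\end{example}

\begin{lemma}\label{lem:pfd}
    Let $P$ be a grid, and let $K$ be p.f.d., epimorphic and codegree 1. If $j \ge 1$ and $M$ has flat dimension at most $j+1$, then $\Ext^j(M,K) = 0$.
\end{lemma}

\begin{proof}
    The $P^{\op}$-module $L = K^*$ is monomorphic and degree 1, and $K \cong L^*$. By \autoref{lem:Delta}, the complex $\Delta L$ gives an exact sequence
    \begin{equation*}
        0 \to L \to \bigoplus_i \pi_i^* L_i \to L_\infty^{\,n-1} \to Q' \to 0.
    \end{equation*}
    Each $L_i$ is monomorphic, so the two middle terms are flat by \autoref{lem:dimension}(c). Hence
    \begin{equation*}
        \Ext^j(M,K) \cong \Tor_j(L,M)^* \cong \Tor_{j+2}(Q',M)^* = 0. \qedhere
    \end{equation*}
\end{proof}

\begin{theorem}\label{thm:pfd}
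    Let $P$ be an $n$-parameter grid. For a p.f.d. middle-exact $P$-module $F$, the following are equivalent.
    \begin{enumerate}[label=\textup{(\arabic*)}]
        \item $F$ is degree-split.
        \item $F$ is realizable.
        \item $\theta(F) = 0$.
    \end{enumerate}
    They hold for every such $F$ if and only if $n \le 4$.
\end{theorem}

\begin{proof}
    \autoref{prop:presentation} gives (1) $\Rightarrow$ (2), and \autoref{prop:necessary} gives (2) $\Rightarrow$ (3). By \autoref{lem:K}, \autoref{lem:pfd} applies to $K = K(F)$. The modules $B^0$ and $B^1$ in \eqref{eq:theta} have flat dimension at most 1, so $\Ext^j(B^0,K) = \Ext^j(B^1,K) = 0$ for $j \ge 1$. Composition with $\xi$ is therefore an isomorphism $\Ext^1(F/K,K) \to \Ext^3(Q,K)$. So (3) implies $e(F) = 0$, that is, $F \cong F/K \oplus K$. By \autoref{lem:K}, this gives (1).

    If $n \le 4$, then $Q$ has flat dimension at most 4 by \autoref{lem:dimension}(b). Then $\Ext^3(Q,K) = 0$ by \autoref{lem:pfd}, and (3) holds. If $n \ge 5$, then $\{0,1\}^5$ is a lattice retract of $P$, and we pull back \autoref{ex:cube}.
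\end{proof}

\begin{remark}
    On a finite grid, a codegree 1 module is the left Kan extension of its restriction to the coordinate axes \cite[Theorem 4.32]{HemCocalculus}, and a dual statement holds for degree 1 modules. So in three and four parameters, \autoref{thm:pfd} reduces the classification of p.f.d. middle-exact modules to the representation theory of two star-shaped quivers. The summands need not be interval modules, as an example in \cite{LLO} shows.
\end{remark}

\section{Arbitrary multipersistence modules}

In this section, we drop the p.f.d. hypothesis. We first decide when all middle-exact modules are realizable, then work out the answer for the usual indexing sets, and finally treat direct sum decompositions.

\subsection{Realization}

The next lemma uses an inverse system of the kind introduced by Henkin \cite{Henkin} and by Higman and Stone \cite{HS}.

\begin{lemma}\label{lem:uncountable}
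    If a grid $P$ is not countably coinitial, then some codegree 1 $P$-module is not realizable.
\end{lemma}

\begin{proof}
    Some factor $S$ of $P$ is not countably coinitial. By passing to a retract, we may assume that $P = S \times \{0,1\}$. Every countable subset of $S$ has a lower bound. Hence every order-reversing function from a nonempty initial segment of $S$ to $\Nn$ is constant on a smaller nonempty initial segment.

    Let $E_s$ be the set of finite subsets of $S$ with exactly one element $\le s$. For $s \le t$, define $E_s \to E_t$ by deleting all the elements $\le t$ except the largest. This map is onto, since $T \in E_t$ is the image of $T$ or of $T \cup \{s\}$. Let $A$ be the nonzero epimorphic $S$-module in which $A(s)$ has basis $E_s$.

    We claim that $\lim A = 0$. Let $(a_s)$ be a nonzero element of the limit. The size of the support of $a_s$ is order-reversing in $s$, so it is constant and positive on an initial segment. There the supports map bijectively to one another, and we obtain a compatible family $T_s \in E_s$. The size of $T_s$ is also order-reversing, so $T_s = T$ is constant on a smaller initial segment. Then $\min T$ is a least element of $S$, a contradiction.

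    Let $F(s,0) = A(s)$ and $F(s,1) = 0$. This module is codegree 1. Suppose that $F = H^0 X$ with $X$ homotopy degree 1, and let $Y(s)$ be the homotopy fiber of $X(s,0) \to X(s,1)$. The structure maps of $Y$ are quasi-isomorphisms, so $H^0 Y$ is isomorphic to a constant module. It surjects onto $A$, which contradicts $\lim A = 0$.
\end{proof}

\begin{lemma}\label{lem:large}
    If $P$ is a grid with $\gldim P \ge 5$, then some middle-exact $P$-module is not realizable.
\end{lemma}

\begin{proof}
    By (H1) and (H2), $\gldim z^\uparrow \ge 5$ for some $z$. After lowering $z$ if necessary, $z^\uparrow$ is an $n$-parameter grid, and it is a retract of $P$ via $x \mapsto x \vee z$. So we may assume that $P$ has a least element $0$. Let $\Sigma$ be the union of the coordinate axes. Since $\Sigma$ is down-closed, restriction to $\Sigma$ preserves projectives.

    We first find a degree 1 module $D$ with $\pd D \ge 3$ and $\pd D|_\Sigma \le 2$. There are two cases.

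    Suppose that some factor, say $S_1$, has an up-closed subset $J$ with $\pd \Fb_J \ge 3$. Then $0 \notin J$. Choose $t > 0$ in $S_2$, and let $D = \Fb_{J'}$ with $J' = \{x : x_1 \in J,\ x_2 \ge t\}$. This module is degree 1 and vanishes on $\Sigma$. Restriction to the line $S_1 \times \{(t,0,\dots,0)\}$ preserves projectives and sends $D$ to $\Fb_J$, so $\pd D \ge 3$.

    Otherwise, $\pd \Fb_J \le 2$ for every up-closed subset $J$ of every factor. A proper up-closed subset of $\Sigma$ is a disjoint union of such sets, so $\gldim \Sigma \le 3$ by (H1) and (H2). Let $D$ be a second syzygy of a $P$-module of projective dimension at least 5. Then $D$ is a kernel of a map of projectives, so it is degree 1. We have $\pd D \ge 3$ and $\pd D|_\Sigma \le 1$.

    Next, let $M$ be any $P$-module and $C \to M|_\Sigma$ a surjection from a projective $\Sigma$-module. Adding a free module generated outside $\Sigma$ to the left Kan extension of $C$, we get a surjection from a projective $P$-module onto $M$ that restricts to the given one. Apply this three times, following a projective resolution of $D|_\Sigma$ of length at most 2. The result is a third syzygy $R$ of $D$ that vanishes on $\Sigma$.

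    The module $R$ is degree 1, and it is orthogonal by \autoref{lem:orthogonal}(c). Since $\pd D \ge 3$, we have $\Ext^3(D,R) \ne 0$. \autoref{lem:embedding} and \autoref{prop:nonrealizable} now give the required module.
\end{proof}

\begin{theorem}\label{thm:realization}
    Let $P$ be a grid.
    \begin{enumerate}[label=\textup{(\alph*)}]
        \item Every degree-split $P$-module is realizable if and only if $P$ is countably coinitial.
        \item Every middle-exact $P$-module is realizable if and only if $P$ is countably coinitial and $\gldim P \le 4$.
    \end{enumerate}
\end{theorem}

\begin{proof}
    The conditions are necessary by \autoref{lem:uncountable} and \autoref{lem:large}. Sufficiency in (b) is \autoref{thm:obstruction}. For (a), degree 1 modules are realizable by \autoref{prop:presentation}. A codegree 1 module has $Q = 0$ by \autoref{lem:Delta}, so it is realizable by \autoref{thm:obstruction}.
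\end{proof}

\subsection{Integer, rational and real parameters}

We need some global dimensions. The discrete case is classical, and the method for the lower bound $n+1$ is that of Geist and Miller \cite{GM}. The computation for $\R^2$ is closely related to Khusainov's work on the Hochschild--Mitchell dimension of the real line \cite{Khusainov}. We give complete proofs.

\begin{proposition}\label{prop:gldim}
    We have $\gldim \Z^n = n$ and $\gldim \Q^n = n+1$. If $S$ is $\R$ or $[0,\infty]$, then $\gldim S^2 = 4$, and $\gldim S^n \ge n+2$ for all $n \ge 2$.
\end{proposition}

\begin{proof}
    \emph{Adding a parameter.} Let $M \ne 0$ be a module over a poset $P$. Let $s$ be an element of a total order $S$, and let $V \subseteq s^\uparrow \setminus \{s\}$ be nonempty and up-closed. We claim that the external tensor product, a module over $P \times S$, satisfies
    \begin{equation}\label{eq:raise}
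        \pd (M \boxtimes \Fb_{s^\uparrow \setminus V}) \ge \pd M + 1.
    \end{equation}
    Indeed, for any $P$-module $N$, the module $N \boxtimes \Fb_V$ vanishes on $P \times \{s\}$. By adjunction, all the groups $\Ext^j(M \boxtimes \Fb_{s^\uparrow}, N \boxtimes \Fb_V)$ vanish. Therefore
    \begin{equation*}
        \Ext^{j+1}(M \boxtimes \Fb_{s^\uparrow \setminus V}, N \boxtimes \Fb_V) \cong \Ext^j(M \boxtimes \Fb_V, N \boxtimes \Fb_V).
    \end{equation*}
    The right side surjects onto $\Ext^j(M,N)$ by restriction to $P \times \{t\}$ for any $t \in V$. This proves \eqref{eq:raise}. So each further parameter raises the global dimension by at least one.

    \emph{Integers and rationals.} The upper bounds follow from (H1) and \autoref{lem:dimension}(b). Here we use that up-closed subsets of $\Nn^n$ are finitely generated, by Dickson's lemma, and that $\Q^n$ is countable. The lower bound for $\Z^n$ follows from \eqref{eq:raise}. In a dense total order, let $s$ be a non-maximal element and put $V = s^\uparrow \setminus \{s\}$. The surjection $\bigoplus_{t \in V} \Fb_{t^\uparrow} \to \Fb_V$ has no section, because its source has zero limit over $V$. Hence $\pd \Fb_{\{s\}} \ge 2$. With \eqref{eq:raise}, this gives $\gldim \Q^n \ge n+1$. It also gives $\pd \Fb_{\{p\}} \ge 3$ for each point $p \in S^2$ with finite coordinates, when $S$ is $\R$ or $[0,\infty]$.

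    \emph{The upper bound for $S^2$.} Every subset of $S$ is countably coinitial. So $p^\uparrow \setminus \{p\}$ is countably generated for each $p \in S^2$, and $\pd \Fb_{\{p\}} \le 3$ by \autoref{lem:dimension}(b). Let $J \subseteq S^2$ be up-closed, and let $J_0$ be the up-closed set generated by the points of $J$ with at least one rational coordinate. Then $J_0$ is countably generated, so $\pd \Fb_{J_0} \le 2$.

    Suppose that $x < y$ in $J$, say with $x_1 < y_1$. Choose a rational $r$ between $x_1$ and $y_1$. Then $y \ge (r, x_2) \in J$, so $y \in J_0$. Hence $J \setminus J_0$ is an antichain, and $\Fb_J/\Fb_{J_0}$ is a direct sum of simple modules. It follows that $\pd \Fb_J \le 3$, and (H1) gives $\gldim S^2 \le 4$.

    \emph{The lower bound for $S^2$.} Put
    \begin{equation*}
        J = \{x \ge 0 : x_1 + x_2 \ge 1\}, \qquad J_0 = \{x \ge 0 : x_1 + x_2 > 1\}.
    \end{equation*}
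    For each $p$ in the uncountable set $J \setminus J_0$, choose a module $N_p$ and a nonzero class $\zeta_p \in \Ext^3(\Fb_{\{p\}}, N_p)$. With $N = \bigoplus_p N_p$, we have an exact sequence
    \begin{equation*}
        \Ext^2(\Fb_{J_0}, N) \to \prod_p \Ext^3(\Fb_{\{p\}}, N) \to \Ext^3(\Fb_J, N).
    \end{equation*}
    The set $J_0$ is countably generated, so the terms of its Taylor resolution are countably generated. Each class on the left therefore comes from a countable subsum of $N$. So the family $(\zeta_p)$ is not in the image of the first map, and $\Ext^3(\Fb_J, N) \ne 0$. Thus $\pd(\Fb_{0^\uparrow}/\Fb_J) \ge 4$. The bound for $S^n$ follows from \eqref{eq:raise}.
\end{proof}

\begin{remark}
    The preprint \cite{GM} states that the ungraded ring of real-exponent polynomials in $n$ variables has global dimension $n+1$. Forgetting an $\R^n$-grading does not change projective dimension, so the lower bound just proved is incompatible with that upper bound when $n \ge 2$. We use no result from \cite{GM}.
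\end{remark}

Combining \autoref{thm:realization} and \autoref{prop:gldim} gives the following.

\begin{corollary}\label{cor:thresholds}
    Let $n \ge 2$. Every middle-exact module over $S^n$ is realizable if and only if $n \le 4$ when $S = \Z$, if and only if $n \le 3$ when $S = \Q$, and if and only if $n \le 2$ when $S$ is $\R$ or $[0,\infty]$.
\end{corollary}

\subsection{Direct sum decompositions}

A total order that is not countably coinitial contains a double descent. So a grid whose factors have no double descent is countably coinitial.

\begin{lemma}\label{lem:chain}
    Let $S$ be a total order with no double descent. Every $S$-module $A$ is a direct sum $A' \oplus A''$ such that $\colim A' = 0$ and $\Ext^1(A'', E) = 0$ for all epimorphic modules $E$.
\end{lemma}

\begin{proof}
    Let $S^+$ be the up-closed set of those $s$ for which $s^\uparrow$ is well-ordered. Its complement $S^-$ is well-ordered, since an infinite descending sequence in $S^-$ would be the lower half of a double descent.

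    Let $A' \subseteq A$ be generated by the elements that have degree in $S^-$ and vanish in $\colim A$. Put $A'' = A/A'$. Then $\colim A' = 0$, and $A''(s) \to \colim A''$ is injective for $s \in S^-$. We can choose a basis adapted to this well-ordered chain of subspaces. Hence the submodule $C \subseteq A''$ generated in the degrees $S^-$ is free. The quotient $A''/C$ is supported on $S^+$.

    Suppose that $E|_{S^+}$ is epimorphic. Over $S^+$, every nonzero submodule of $\Fb_{s^\uparrow}$ has the form $\Fb_{t^\uparrow}$, so $E|_{S^+}$ is injective by (H1). By (H2), $\Ext^1(A''/C, E) = 0$, and hence $\Ext^1(A'', E) = 0$. This applies to every epimorphic $E$. It also applies to $E = A'$, which shows that $A \cong A' \oplus A''$.
\end{proof}

\begin{example}\label{ex:descent}
    Let $S$ contain a double descent $a_1 > a_2 > \dots > b_1 > b_2 > \cdots$. We construct a realizable module over $S \times \{0,1\}$ that is not degree-split. Such a module is a map $F_0 \to F_1$ of $S$-modules. Put $J = \bigcup_m a_m^\uparrow$.

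    \emph{The target.} Let $E = \prod_m \Fb_{b_m^\uparrow}$. Thus $E(b_r) \subseteq \Fb^\Nn$ consists of the sequences supported in the indices $\ge r$. Consider the exact sequence
    \begin{equation*}
        0 \to N \to C \to E \to 0, \qquad C = \bigoplus_m E(b_m) \otimes \Fb_{b_m^\uparrow}.
    \end{equation*}
    It does not split over $\{b_1, b_2, \dots\}$. Indeed, a section would be an injective linear map $\phi \colon \Fb^\Nn \to \bigoplus_m E(b_m)$ sending $E(b_r)$ into the summands with $m \ge r$. Let $\epsilon_r$ denote the unit vectors. Choose $r_1 < r_2 < \cdots$ so that $\phi(\epsilon_{r_j})$ lies in the summands with $r_j \le m < r_{j+1}$. The image under $\phi$ of the indicator sequence of $\{r_1, r_2, \dots\}$ then agrees with $\phi(\epsilon_{r_j})$ in the $j$th of these ranges, for every $j$. So it has infinitely many nonzero components, which is absurd.

    Let $N_J \subseteq N$ be the submodule that equals $N$ on $J$ and is zero elsewhere. Put $B = N/N_J$ and $F_1 = C/N_J$. Since no $b_m$ lies in $J$, the sequence $0 \to B \to F_1 \to E \to 0$ does not split.

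    \emph{The source.} With $V = N(b_1)$, we have $B \subseteq V \otimes \Fb_{S \setminus J}$. Put
    \begin{equation*}
        L = \bigoplus_m V \otimes \Fb_{S \setminus a_m^\uparrow} \ \subseteq\ \widehat L = \prod_m V \otimes \Fb_{S \setminus a_m^\uparrow}.
    \end{equation*}
    These two modules agree on $J$, and outside $J$ their values are $V^{(\Nn)} \subseteq V^\Nn$. Constant sequences therefore embed $B$ in $\widehat L/L$. Let $F_0 \subseteq \widehat L$ be the preimage of $B$, and let $F$ be the composite $F_0 \to B \to F_1$. Its kernel $L$ is epimorphic and its cokernel $E$ is monomorphic. So $F$ is an iterated extension of the middle-exact modules $(L \to 0)$, $(B = B)$ and $(0 \to E)$, and it is middle-exact.

    \emph{$F$ is realizable.} Let $T$ consist of the $a_m$, the $b_m$ and a new least element, and define $S \to T$ by rounding down. Then $F$ is pulled back from the module given by the same construction over $T \times \{0,1\}$. That grid is countable, so its global dimension is at most 3 by (H1) and \autoref{lem:dimension}(b). Now apply \autoref{thm:obstruction}.

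    \emph{$F$ is not degree-split.} Suppose that $F = F' \oplus F''$ with $F'$ degree 1 and $F''$ codegree 1. The kernel of $F'_0 \to F'_1$ has invertible structure maps. It lies in $L$ and $L(a_1) = 0$, so it is zero. Hence $F'_0$ embeds in $B$ and vanishes on $J$. But every nonzero element of $\widehat L(s)$ with $s \notin J$ has nonzero image at some $a_m$. Thus $F'_0 = 0$.

    The cokernel of $F''_0 \to F''_1$ also has invertible structure maps. It is a summand of $E$ and $\bigcap_m E(b_m) = 0$, so it is zero. Therefore $F''_1 = B$ is a direct summand of $F_1$, a contradiction.
\end{example}

\begin{theorem}\label{thm:splitting}
    Let $P = S_1 \times \dots \times S_n$ be a grid. Every realizable $P$-module is degree-split if and only if no $S_i$ contains a double descent.
\end{theorem}

\begin{proof}
    Each $S_i \times \{0,1\}$ is a lattice retract of $P$, so the condition is necessary by \autoref{ex:descent}.

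    Conversely, assume the condition and let $F$ be realizable. We use the notation of \eqref{eq:theta}, and we put $D = F/K = \ker(B^0 \to B^1)$ and $M = B^0/D$. Since $P$ is countably coinitial, the constant module $B^1$ has $\pd B^1 \le 1$ by (H3). So the connecting map $\Ext^2(M,K) \to \Ext^3(Q,K)$ is injective. As $\theta(F) = 0$, the image of $e(F)$ in $\Ext^2(M,K)$ vanishes. Hence $e(F)$ is the restriction of a class in $\Ext^1(B^0, K)$.

    Decompose each $F_i = F_i' \oplus F_i''$ as in \autoref{lem:chain}, and write $B^0 = B' \oplus B''$ accordingly. The map $B' \to B^1$ is zero, because $\colim F_i' = 0$. So $D = B' \oplus D''$ with $D'' = D \cap B''$. The modules $W/U_i$ of \autoref{lem:completion} are epimorphic, so that lemma gives $\Ext^1(B'', K) = 0$. Thus $e(F)$ vanishes on $D''$, and $F \cong D'' \oplus G$, where $G$ is an extension of $B'$ by $K$. Here $D''$ is degree 1 and $G$ is codegree 1.
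\end{proof}

\begin{corollary}\label{cor:splitting}
    Every middle-exact module over a grid $P$ is degree-split if and only if no factor of $P$ contains a double descent and $\gldim P \le 4$. In particular, Hem's three conditions are equivalent for all modules over $\Z^n$ when $n \le 4$.
\end{corollary}

\begin{proof}
    If the conditions hold, combine \autoref{thm:realization}(b) and \autoref{thm:splitting}. Conversely, suppose that every middle-exact module is degree-split. By \autoref{thm:splitting}, no factor contains a double descent, so $P$ is countably coinitial. By \autoref{thm:realization}(a), every middle-exact module is then realizable. Now \autoref{thm:realization}(b) gives $\gldim P \le 4$.
\end{proof}

\section{Distributive lattices}

In this section, we replace grids by general distributive lattices. Here middle-exact modules need not be degree-split, even in the simplest cases. For instance, glue the top of one square to the bottom of another. The simple module at the common vertex is middle-exact, but neither degree 1 nor codegree 1. Realizability, however, has the same threshold as before.

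We use Birkhoff's representation theorem: a finite distributive lattice is the lattice of down-closed subsets of a finite poset \cite{DP}.

\begin{lemma}\label{lem:retract}
    If a distributive lattice $P$ has a sublattice isomorphic to $\{0,1\}^5$, then some p.f.d. middle-exact $P$-module is not realizable.
\end{lemma}

\begin{proof}
    Let $a_1, \dots, a_5$ be the atoms of the sublattice. For each $i$, choose a prime ideal of $P$ that contains $\bigvee_{l \ne i} a_l$ but not $a_i$. These five ideals define a lattice retraction $P \to \{0,1\}^5$. Pull back \autoref{ex:cube} along it.
\end{proof}

\begin{theorem}\label{thm:lattice}
    Let $P$ be a finite distributive lattice. Every middle-exact $P$-module is realizable if and only if $P$ has no sublattice isomorphic to $\{0,1\}^5$.
\end{theorem}

\begin{proof}
    Necessity is \autoref{lem:retract}. For sufficiency, let $P$ be the lattice of down-closed subsets of $\Pi$. Suppose that $A \subseteq \Pi$ is an antichain, and let $A^-$ be the set of elements strictly below some element of $A$. The sets $T \cup A^-$ with $T \subseteq A$ form a Boolean sublattice of $P$. So the antichains of $\Pi$ have at most four elements. We show by induction on $|\Pi|$ that every middle-exact module $F$ has a degree 1 presentation, which suffices by \autoref{prop:presentation}. The case $\Pi = \emptyset$ is trivial.

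    Let $q$ be maximal in $\Pi$, and let $P' \subseteq P$ be the sublattice of sets not containing $q$. The map $r \colon P \to P'$ given by $r(x) = x \setminus \{q\}$ is a lattice homomorphism. By induction, $F' = r^*(F|_{P'})$ has a degree 1 presentation $B \to D \to F' \to 0$. Let $N$, $G$ and $E$ be the kernel, image and cokernel of the natural map $F' \to F$.

    Both $N$ and $E$ are supported on $V = \{x \in P : q \in x\}$. We have $V = u^\uparrow$, where $u$ is the down-closed set generated by $q$. The module $\Fb_V$ is projective. It is also bidegree 1, being pulled back along a lattice homomorphism $P \to \{0,1\}$.

    For $x \le y$ in $V$, we have $x \wedge r(y) = r(x)$ and $x \vee r(y) = y$. Middle exactness of this square says that $N(x) \to N(y)$ is surjective and that $E(x) \to E(y)$ is injective. Thus $N$ is a quotient of the projective module $N(u) \otimes \Fb_V$, and $E$ is a submodule of the projective module $E(\Pi) \otimes \Fb_V$. Lifting $N(u) \otimes \Fb_V \to F'$ to $D$, we obtain a degree 1 presentation
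    \begin{equation*}
        B \oplus (N(u) \otimes \Fb_V) \to D \to G \to 0.
    \end{equation*}

    The covers of an element $x \in V$ are the sets $x \cup \{p\}$ with $p$ minimal in $\Pi \setminus x$. These elements $p$ form an antichain together with $q$, so there are at most three of them. By \autoref{lem:dimension}(a), $\gldim V \le 3$. Since $E$ is a submodule of a projective $V$-module, (H2) gives $\pd E \le 2$. Hence $\Ext^3(E,-) = 0$. Also $h^0 E = 0$, as $E$ is monomorphic. \autoref{lem:extension}, applied to $0 \to G \to F \to E \to 0$, completes the induction.
\end{proof}

\begin{corollary}\label{cor:lattice}
    Let $P$ be a distributive lattice with no sublattice isomorphic to $\{0,1\}^5$, and let $F$ be a p.f.d. middle-exact $P$-module. Then $F \otimes W$ is realizable for some nonzero vector space $W$. If $\Fb$ is finite, then $F$ is realizable.
\end{corollary}

\begin{proof}
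    The finite sublattices $L \subseteq P$ form a directed set with union $P$. Choose an ultrafilter $\mathcal U$ on this set that contains $\{L : L \supseteq L_0\}$ for every $L_0$. By \autoref{thm:lattice}, $F|_L \cong H^0 X_L$ with $X_L$ homotopy degree 1. Let $X(x)$ be the ultraproduct of the complexes $X_L(x)$, which are defined for $\mathcal U$-almost all $L$. Ultraproducts are exact, so $X$ is homotopy degree 1 and $H^0 X$ is the ultrapower of $F$. Since $F$ is p.f.d., this is $F \otimes W$, where $W$ is the ultrapower of $\Fb$. If $\Fb$ is finite, then $W = \Fb$.
\end{proof}

By \autoref{lem:retract}, the hypothesis on $P$ cannot be dropped from the last assertion. We do not know whether one can always take $W = \Fb$ over an infinite field, although \autoref{thm:pfd} and \autoref{thm:lattice} show that one can when $P$ is a grid or is finite.

\end{document}
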